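\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\title[A short proof of the Nielsen--Zhou conjecture]{A short proof of the
Nielsen--Zhou conjecture\\on Daubechies wavelet packets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Nielsen recently settled a 2002 conjecture of Nielsen and Zhou: for every
Daubechies filter other than the Haar filter, the wavelet packets do not
form a Schauder basis of $L^p(\R)$ when $p\ne2$, and their $p$-means grow
exponentially when $p>2$. His proof combines an irreducibility theorem
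for the transition matrices with the theory of matrix equilibrium states
and the structure theory of semigroups with constant spectral radius. We
prove his theorem in full without any of these three ingredients. If the
theorem failed, equality in Young's inequality would produce an orbit of
the transition matrices lying on an ellipsoid. An endpoint coefficient of
modulus less than one rules out such an orbit.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Wavelet packets}
We use the notation of \cite{N}. Fix $m\ge2$ and put $d=2m-1$. The
Daubechies filter of length $2m$ is a real sequence $(a_k)$ supported on
$\{0,\ldots,d\}$, with $a_0a_d\ne0$ and
\begin{equation}\label{eq:lowpass}
 \sum_k a_k=2,\qquad \sum_k a_ka_{k+2j}=2\delta_{j0}.
\end{equation}
We take two facts from its construction \cite{D88}. The symbol
$A(z)=\sum_ka_kz^k$ has a zero of order $m$ at $-1$ and no other zero on
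the unit circle. The scaling function
$\phi=\sum_ka_k\phi(2\,\cdot-k)$ is bounded, has compact support, and has
orthonormal integer translates.

With $b_k=(-1)^ka_{1-k}$, the wavelet packets are
\begin{equation}\label{eq:recursion}
 w_0=\phi,\qquad
 w_{2j}(x)=\sum_k a_kw_j(2x-k),\qquad
 w_{2j+1}(x)=\sum_k b_kw_j(2x-k).
\end{equation}
They are bounded and compactly supported, and their translates form an
orthonormal basis $\mathcal W=\{w_j(\cdot-k):j\ge0,\ k\in\Z\}$ of
$L^2(\R)$; see \cite{NZ}.

A polynomial $F(z)=\sum_{k=0}^df_kz^k$ has two transition matrices,
\[
 T_\eta(F)=(f_{\eta+2\alpha-\beta})_{0\le\alpha,\beta<d},\qquad\eta=0,1,
\]
where $f_k=0$ for $k\notin\{0,\ldots,d\}$. Introduce the high-pass
symbols $H(z)=A(-z)$ and $G(z)=-z^dH(1/z)$, and write
$L_\eta=T_\eta(A)$, $B_\eta=T_\eta(H)$, $K_\eta=T_\eta(G)$. The two
families of interest are
\[
 \mathcal B=(B_0,B_1),\qquad \mathcal T=(L_0,L_1,K_0,K_1).
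\]

\subsection{Mean size and the conjecture}
Given square matrices $\mathcal S=(S_1,\ldots,S_\ell)$ and a word
$I=i_1\cdots i_n$, put $S_I=S_{i_n}\cdots S_{i_1}$; the empty word gives
the identity. The \emph{orbit} of a vector $v$ is the set of all $S_Iv$.
The $p$-norm joint spectral radius
\[
 \rho_p(\mathcal S)=\lim_{n\to\infty}
 \Bigl(\sum_{|I|=n}\norm{S_I}^p\Bigr)^{1/(np)}
\]
exists by submultiplicativity and does not depend on the matrix norm.
Throughout, $p'$ is the exponent conjugate to $p$. The level means and
the mean size of the packets are
\[
 \mu_{n,p}=\Bigl(2^{-n}\sum_{j=0}^{2^n-1}\norm{w_j}_p^p\Bigr)^{1/p},
 \qquad
 M_p=\lim_{n\to\infty}
 \Bigl(\sum_{j=0}^{2^n-1}\norm{w_j}_p^p\Bigr)^{1/(np)}.
\]
Nielsen and Zhou \cite[Remark~3.4]{NZ} conjectured that $\mathcal W$ is
not a Schauder basis of $L^p(\R)$ for any $p\ne2$, and that the packets
are unbounded in $p$-mean for every $p>2$.

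\subsection{Main result}
Our purpose is to give an elementary proof of the theorem by which
Nielsen established the conjecture.

\begin{theorem}[Nielsen {\cite[Theorem~1.2]{N}}]\label{thm:main}
Let $m\ge2$.
\begin{enumerate}[label=(\roman*)]
\item If $1<p<\infty$ and $p\ne2$, then
$\rho_p(\mathcal B)\rho_{p'}(\mathcal B)>2$. If $1\le p<\infty$ and
$p\ne2$, then $\mathcal W$ is not a Schauder basis of $L^p(\R)$ in any
enumeration.
\item If $2<p<\infty$, then
\[
 \lim_{n\to\infty}\norm{w_{2^n-1}}_p^{1/n}=2^{-1/p}\rho_p(\mathcal B)>1.
\]
\item If $2<p<\infty$, then
\[
 \lim_{n\to\infty}\mu_{n,p}^{1/n}=4^{-1/p}\rho_p(\mathcal T)>1,
\]
that is, $M_p>2^{1/p}$.
\end{enumerate}
\end{theorem}

\subsection{Previous results}
The study of the size of wavelet packets goes back to Coifman, Meyer and
Wickerhauser \cite{CMW}. For a range of finite filters, Nielsen
\cite{NRMI} obtained growth and failure of the basis property for large
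$p$ from numerical estimates. Nielsen and Zhou \cite{NZ} proved the limit
formulas in (ii) and (iii) and related the basis problem to the product
$\rho_p(\mathcal B)\rho_{p'}(\mathcal B)$. The difficulty in
Theorem~\ref{thm:main} therefore lies in the strict inequalities.

The inequality in (i) was proved for $m=2$ in \cite{NACHA}, and the whole
theorem in \cite{N}. The argument of \cite{N} first shows, following
Protasov \cite{P06}, that $\mathcal B$ is irreducible. The variational
principle and the unique Gibbs equilibrium states of Feng and
K\"aenm\"aki \cite{FK} then show that, unless the pressure
$p\log\rho_p$ is strictly convex, all products have spectral radius one.
In that case a theorem of Protasov and Voynov \cite[Theorem~2]{PV} makes
the generators orthogonal in a common basis. This is impossible because
the endpoint coefficients of $H$ occur as eigenvalues.

\subsection{Strategy}
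Call a quadratic form $Q$ \emph{balanced} for
$\mathcal S=(S_1,\ldots,S_\ell)$ if it is positive definite and
\[
 \sum_{i=1}^\ell Q(S_iv)=\ell\,Q(v)\qquad\text{for all }v.
\]
We follow the orbit of a single vector instead of describing the whole
semigroup. This allows us to pass to any nonzero invariant subspace, so
the irreducibility of $\mathcal B$ never has to be decided. There are
three steps.
\begin{itemize}
\item \emph{Balanced forms.} Each of $\mathcal B$ and $\mathcal T$ has
one (Lemma~\ref{lem:balanced}).
\item \emph{Excluding orbits on ellipsoids.} If an orbit stayed on an
ellipsoid, every vector in it would have a vanishing endpoint coordinate.
A nonzero polynomial would then be divisible by every power of $z$
(Lemma~\ref{lem:noorbit}).
\item \emph{The equality case.} For invertible matrices with a balanced
form, $\rho_p\rho_{p'}\le\ell$ forces equality in Young's inequality, and
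for $p\ne2$ this puts an orbit on an ellipsoid
(Proposition~\ref{prop:equality}).
\end{itemize}

Several ingredients are borrowed. Lemma~\ref{lem:invertible} and the idea
of reaching a contradiction through the endpoint coefficients are taken
from \cite{N}; see also \cite{P06}. Orbits on ellipsoids, together with
what we call balanced forms, appear in \cite[Section~5]{PV}, where they
characterize irreducible semigroups of constant spectral radius. The
measure in Lemma~\ref{lem:balanced} is a $g$-measure in the sense of
Keane \cite{Keane}; for the associated operator in wavelet theory, see
Conze and Raugi \cite{CR}. The extremal norms of Lemma~\ref{lem:norm} go
back to Protasov \cite{P97}. The passage from matrices to packets and
bases follows \cite{NZ,N}. All of these steps are proved below. What we
add is the direct treatment of the equality case and of orbits on
ellipsoids, and the use of a balanced form in place of irreducibility.

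Section~\ref{sec:masks} contains the first two steps and
Section~\ref{sec:norms} the third. Section~\ref{sec:transfer} recalls the
limit formulas, Section~\ref{sec:conclusion} assembles the proof, and
Section~\ref{sec:further} comments on other filters.

\section{Mask identities and quadratic forms}\label{sec:masks}

By \eqref{eq:lowpass}, each $F\in\{A,H,G\}$ satisfies
\begin{equation}\label{eq:qmf}
 F(z)F(1/z)+F(-z)F(-1/z)=4,
\end{equation}
and each has degree $d$ and a nonzero constant term. The coefficients of
$G$ and $H$ are related by $g_k=-h_{d-k}$. Hence
\begin{equation}\label{eq:reversal}
 K_\eta=-JB_{1-\eta}J,
\end{equation}
where $J$ reverses the order of the coordinates.

We regard $\R^d$ as the space of real polynomials $V$ of degree less than
$d$, and write $|\cdot|_p$ for the $\ell^p$ norm of the coefficients of a
polynomial. By their definition, the transition matrices split a product
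into its even and odd parts:
\begin{equation}\label{eq:split}
 F(z)V(z)=\bigl(T_0(F)V\bigr)(z^2)+z\,\bigl(T_1(F)V\bigr)(z^2).
\end{equation}
Applying this $n$ times gives
\begin{equation}\label{eq:iterate}
 V(z)\prod_{r=1}^nF_r(z^{2^{r-1}})
 =\sum_{\eta\in\{0,1\}^n}z^{t(\eta)}
 \bigl(T_{\eta_n}(F_n)\cdots T_{\eta_1}(F_1)V\bigr)(z^{2^n}),
\end{equation}
where $t(\eta)=\sum_r2^{r-1}\eta_r$ runs once through $0,\ldots,2^n-1$.

\subsection{Invertibility and balanced forms}
The first two lemmas supply the hypotheses needed in
Section~\ref{sec:norms}.

\begin{lemma}\label{lem:invertible}
All matrices in $\mathcal B$ and $\mathcal T$ are invertible.
\end{lemma}
\begin{proof}
If $T_\eta(F)V=0$, then $F(z)V(z)=\pm F(-z)V(-z)$ by \eqref{eq:split}.
By \eqref{eq:qmf} and $F(0)\ne0$, the polynomials $F(z)$ and $F(-z)$ have
no common zero. So $F(z)$ divides $V(-z)$, which has smaller degree, and
$V=0$.
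\end{proof}

\begin{lemma}\label{lem:balanced}
Each of the families $\mathcal T$ and $\mathcal B$ has a balanced form.
\end{lemma}
\begin{proof}
For $\mathcal T$, take $Q(V)=|V|_2^2$. On the unit circle
$|A|^2+|G|^2=4$, so \eqref{eq:split} and Parseval's identity give
\[
 \sum_{\eta=0,1}\bigl(|L_\eta V|_2^2+|K_\eta V|_2^2\bigr)
 =|AV|_2^2+|GV|_2^2=4|V|_2^2.
\]

For $\mathcal B$, consider the positive operator
\[
 (Rf)(\zeta)=\frac14\sum_{z^2=\zeta}|H(z)|^2f(z)
\]
on continuous functions on the unit circle. By \eqref{eq:qmf}, $R1=1$.
A weak-$*$ limit point of the functionals
$f\mapsto n^{-1}\sum_{k=0}^{n-1}(R^kf)(1)$ is therefore a probability
measure $\nu$ with $\int Rf\,d\nu=\int f\,d\nu$. Put
$Q(V)=\int|V(z)|^2\,d\nu(z)$. By \eqref{eq:split} and the parallelogram
law,
\[
 |(B_0V)(\zeta)|^2+|(B_1V)(\zeta)|^2=2\,(R|V|^2)(\zeta),
\]
and integration gives $Q(B_0V)+Q(B_1V)=2Q(V)$.

Suppose that $Q(V)=0$, and choose $e^{it}$ in the support of $\nu$, with
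$0<t\le2\pi$. For each $n\ge1$ the nonnegative continuous function
$R^n|V|^2$ has integral zero, so
\[
 0=(R^n|V|^2)(e^{it})
 \ge4^{-n}|V(e^{it/2^n})|^2\prod_{k=1}^n|H(e^{it/2^k})|^2.
\]
The product is positive, since $1$ is the only zero of $H$ on the circle.
Thus $V$ vanishes at the infinitely many points $e^{it/2^n}$, and $V=0$.
\end{proof}

\subsection{Orbits on ellipsoids}
The next lemma is the only place where $m\ge2$ is used. Its
Cayley--Hamilton step is an elementary instance of the familiar fact that
a polynomial identity valid on a semigroup of invertible matrices remains
valid on the group it generates.

\begin{lemma}\label{lem:noorbit}
No positive definite quadratic form on $\R^d$ is constant on the orbit of
a nonzero vector under $\mathcal B$. The same is true for $(K_0,K_1)$,
and hence for $\mathcal T$.
\end{lemma}
\begin{proof}
We have $\min(|a_0|,|a_d|)<1$. Otherwise $\sum_ka_k^2=2$ would give
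$A(z)=a_0+a_dz^d$, which has no multiple zero. Since $|H(0)|=|a_0|$ and
$|G(0)|=|a_d|$, we can choose $F\in\{H,G\}$ with $0<|F(0)|<1$. By
\eqref{eq:reversal}, the assertions for $(B_0,B_1)$ and $(K_0,K_1)$ are
equivalent, so it suffices to treat the pair $T_\eta=T_\eta(F)$.

Let $Q$ be positive definite and constant on the orbit of $V$, and let
$W$ be any point of that orbit. The numbers
\[
 u_k=Q(T_0^{k+1}W)-Q(T_0^kW),\qquad k\in\Z,
\]
vanish for $k\ge0$. As $Q$ is quadratic, $u_k$ is the value of a fixed
linear functional at $\Phi^k$, where $\Phi=T_0\otimes T_0$. By the
Cayley--Hamilton theorem, the negative powers of the invertible matrix
$\Phi$ are polynomials in $\Phi$. Hence $u_k=0$ for all $k\in\Z$. In
particular $Q(T_0^{-k}W)=Q(W)$ for $k\ge0$, so the vectors $T_0^{-k}W$
are bounded. Setting $z=0$ in \eqref{eq:split} shows that
\[
 (T_0^{-k}W)(0)=F(0)^{-k}\,W(0).
\]
Since $|F(0)|<1$, we conclude that $W(0)=0$.

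Thus every polynomial in the orbit of $V$ has constant term zero. If we
take $F_1=\dots=F_n=F$ in \eqref{eq:iterate}, the right side is then
divisible by $z^{2^n}$. Because $F(0)\ne0$, so is $V$. This holds for all
$n$, and therefore $V=0$.
\end{proof}

\section{Extremal norms and the equality case}\label{sec:norms}

In this section $\mathcal S=(S_1,\ldots,S_\ell)$ is a family of linear
maps of a nonzero finite-dimensional real space with Euclidean norm
$\norm{\cdot}$. We first recall how a joint spectral radius is realized
by a norm \cite{P97}. The construction is standard; for $p=2$ it is
written out in \cite[Section~3]{Morris}.

\begin{lemma}\label{lem:norm}
Let $1\le p<\infty$. If $\mathcal S$ has no nonzero proper common
invariant subspace, there is a norm $N$ such that
\[
 \sum_{|I|=n}N(S_Iv)^p\le\rho_p(\mathcal S)^{np}N(v)^p
 \qquad\text{for all $v$ and all $n\ge1$.}
\]
\end{lemma}
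\begin{proof}
For $r>\rho_p(\mathcal S)$ define a norm by the convergent series
\[
 N_r(v)^p=c_r\sum_{n\ge0}r^{-np}\sum_{|I|=n}\norm{S_Iv}^p,
\]
with $c_r>0$ chosen so that $\max_{\norm v=1}N_r(v)=1$. Shifting $n$
gives $\sum_iN_r(S_iv)^p\le r^pN_r(v)^p$. The $N_r$ are $1$-Lipschitz, so
along some sequence $r\downarrow\rho_p(\mathcal S)$ they converge
uniformly on the unit sphere to a nonzero seminorm $N$ with
$\sum_iN(S_iv)^p\le\rho_p(\mathcal S)^pN(v)^p$. The null space of $N$ is
proper and invariant, so $N$ is a norm. Iteration finishes the proof.
\end{proof}

Comparing the norms for two conjugate exponents with a balanced form
produces the orbit that Lemma~\ref{lem:noorbit} forbids.

\begin{proposition}\label{prop:equality}
Let $S_1,\ldots,S_\ell$ be invertible, with a balanced form $Q$. If
$\rho_p(\mathcal S)\rho_{p'}(\mathcal S)\le\ell$ for some $1<p<\infty$,
$p\ne2$, then $Q$ is constant on the orbit of some nonzero vector.
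\end{proposition}
\begin{proof}
Restriction to a nonzero common invariant subspace does not increase the
radii and preserves the other hypotheses. We restrict to one of minimal
dimension and write $\rho_p,\rho_{p'}$ for the radii there. Since $Q$ is
balanced,
\begin{equation}\label{eq:mean}
 \ell^{-n}\sum_{|I|=n}Q(S_Iv)=Q(v)\qquad\text{for all $v$ and $n$;}
\end{equation}
in particular, both radii are at least one.

Let $N$ and $N'$ be the norms given by Lemma~\ref{lem:norm} for $p$ and
$p'$. Choose $v$ minimizing $NN'$ on the ellipsoid $\{Q=1\}$, and rescale
the two norms so that $N(v)=N'(v)=1$. By homogeneity, $Q\le NN'$
everywhere. For $|I|=n$ put
\[
 x_I=\rho_p^{-n}N(S_Iv),\qquad y_I=\rho_{p'}^{-n}N'(S_Iv).
\]
Then \eqref{eq:mean}, the hypothesis $\rho_p\rho_{p'}\le\ell$, Young's
inequality and Lemma~\ref{lem:norm} give, in this order,
\[
 1=\ell^{-n}\sum_{|I|=n}Q(S_Iv)
 \le\sum_{|I|=n}x_Iy_I
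 \le\sum_{|I|=n}\Bigl(\frac{x_I^p}{p}+\frac{y_I^{p'}}{p'}\Bigr)\le1.
\]
Young's inequality is thus an equality in every term, which means that
$x_I^p=y_I^{p'}$.

By invertibility $S_Iv\ne0$, so the quotient $N(S_Iv)^p/N'(S_Iv)^{p'}$ is
defined, and we have shown that it depends only on $|I|$. By equivalence
of norms it lies between two fixed positive multiples of
$Q(S_Iv)^{(p-p')/2}$. As $p\ne p'$, there is a constant $C$, independent
of the length, such that
\[
 Q(S_Iv)\le C\,Q(S_{I'}v)\qquad\text{whenever }|I|=|I'|.
\]
Averaging over $I'$ gives $Q(S_Iv)\le C$, so the orbit of $v$ is bounded.

The closure of this orbit is compact and is mapped into itself by each
$S_i$. Let $u$ maximize $Q$ on it. Then $u\ne0$, and $Q(S_Iu)\le Q(u)$
for all $I$. By \eqref{eq:mean} applied to $u$, all of these inequalities
are equalities.
\end{proof}

\section{From matrix products to packet norms}\label{sec:transfer}

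For completeness we derive the limit formulas of
\cite[Theorem~2 and Corollary~3.1]{NZ} from \eqref{eq:iterate}.

\begin{lemma}\label{lem:transfer}
For $1<p<\infty$,
\[
 \lim_{n\to\infty}\norm{w_{2^n-1}}_p^{1/n}=2^{-1/p}\rho_p(\mathcal B),
 \qquad
 \lim_{n\to\infty}\mu_{n,p}^{1/n}=4^{-1/p}\rho_p(\mathcal T).
\]
\end{lemma}
\begin{proof}
The constants in $\asymp$ will depend only on $p$ and the filter. A
finite sum $f=\sum_kc_k\phi(\cdot-k)$ satisfies
$\norm f_p^p\asymp\sum_k|c_k|^p$. The upper bound holds because the
supports of the translates have bounded overlap. For the lower bound,
$c_k=\int f\,\phi(\cdot-k)$ gives
$|c_k|^p\le\norm\phi_{p'}^p\int_{k+\operatorname{supp}\phi}|f|^p$, and we
sum over $k$.

Let $j=\sum_{r=1}^n\varepsilon_r2^{n-r}$ with $\varepsilon_r\in\{0,1\}$.
Put $F_r=A$ if $\varepsilon_r=0$ and $F_r=G$ if $\varepsilon_r=1$, and let
$q(z)=\sum_kq_kz^k=\prod_{r=1}^nF_r(z^{2^{r-1}})$. We have
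$g_k=b_{k-d+1}$, and translating the mask or the parent in
\eqref{eq:recursion} only translates the child. By induction, $w_j$ is a
translate of $\sum_kq_k\phi(2^n\cdot-k)$, so
$\norm{w_j}_p^p\asymp2^{-n}|q|_p^p$. The terms on the right of
\eqref{eq:iterate} involve disjoint sets of powers of $z$. Taking
$V=z^\beta$ and summing over $\beta$, we obtain
\[
 d\,|q|_p^p=\sum_{\eta\in\{0,1\}^n}\sum_{\beta=0}^{d-1}
 \bigl|T_{\eta_n}(F_n)\cdots T_{\eta_1}(F_1)z^\beta\bigr|_p^p.
\]
The inner sum is the $p$th power of a norm of the matrix product. Hence
\[
 \norm{w_j}_p^p\asymp2^{-n}\sum_{\eta\in\{0,1\}^n}
 \norm{T_{\eta_n}(F_n)\cdots T_{\eta_1}(F_1)}^p.
\]
For $j=2^n-1$ the products are the words of length $n$ in $K_0,K_1$, and
\eqref{eq:reversal} gives the first formula. Summing over $0\le j<2^n$
produces each word of length $n$ in $\mathcal T$ once, which gives the
second.
\end{proof}

\section{Strict inequalities and proof of the main theorem}
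\label{sec:conclusion}

The two families can now be treated together. The growth statements
follow from the inequality for conjugate exponents.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(\mathcal S,\ell)$ be $(\mathcal B,2)$ or $(\mathcal T,4)$. By
Lemmas~\ref{lem:invertible} and~\ref{lem:balanced}, the family consists
of invertible matrices and has a balanced form $Q$.
Proposition~\ref{prop:equality} and Lemma~\ref{lem:noorbit} then give
\begin{equation}\label{eq:strict}
 \rho_p(\mathcal S)\rho_{p'}(\mathcal S)>\ell
 \qquad(1<p<\infty,\ p\ne2).
\end{equation}
For $\mathcal B$ this is the inequality in (i).

Let $p>2$, so that $p'<2$. By \eqref{eq:mean} and concavity,
$\sum_{|I|=n}Q(S_Iv)^{p'/2}\le\ell^nQ(v)^{p'/2}$. Summing over the vectors
$v$ of a basis shows that $\rho_{p'}(\mathcal S)\le\ell^{1/p'}$. Hence
\eqref{eq:strict} gives $\rho_p(\mathcal S)>\ell^{1/p}$, and
Lemma~\ref{lem:transfer} yields (ii) and (iii).

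Finally, suppose that an enumeration of $\mathcal W$ is a Schauder basis
of $L^p(\R)$, where $1\le p<\infty$ and $p\ne2$. Since $\mathcal W$ is
orthonormal and contained in $L^{p'}(\R)$, the coordinate projection onto
$w\in\mathcal W$ is $f\mapsto(\int fw)\,w$. Its norm is
$\norm w_p\norm w_{p'}$, and the coordinate projections of a Schauder
basis are uniformly bounded. If $p>1$, this contradicts
\[
 \lim_{n\to\infty}
 \bigl(\norm{w_{2^n-1}}_p\norm{w_{2^n-1}}_{p'}\bigr)^{1/n}
 =\tfrac12\rho_p(\mathcal B)\rho_{p'}(\mathcal B)>1.
\]
If $p=1$, the bound $\norm w_r\le\norm w_1^{1/r}\norm w_\infty^{1/r'}$
gives $\norm w_3\norm w_{3/2}\le\norm w_1\norm w_\infty$, and we reach the
same contradiction at the exponent $3$.
\end{proof}

\section{Further observations}\label{sec:further}

\subsection{Other filters}
We used only the properties of the filter and of $\phi$ listed in
Section~\ref{sec:intro}. They are verified in \cite[Section~6.1]{N} for
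all real spectral factors with the Daubechies magnitude response, so the
proof covers those filters too.

For $\mathcal T$ less is needed. Its balanced form is the Euclidean one,
which requires no information about zeros on the unit circle, and the
multiple zero served only to exclude $A(z)=a_0+a_dz^d$. Consider any real
filter $(a_0,\ldots,a_d)$ satisfying \eqref{eq:lowpass}, with
$a_0a_d\ne0$ and at least three nonzero coefficients. Our argument gives
\[
 \rho_p(\mathcal T)\rho_{p'}(\mathcal T)>4
 \quad\text{and}\quad\rho_p(\mathcal T)>4^{1/p}
 \qquad(2<p<\infty).
\]
This class includes the Coiflet filters, which are not treated in
\cite{N}. Part~(iii) of Theorem~\ref{thm:main} holds for every filter in
the class whose scaling function is bounded and has orthonormal integer
translates.

\subsection{The Haar case}
When $m=1$, both endpoint coefficients have modulus one and the
transition matrices are the scalars $\pm1$. The orbit of $1$ stays in the
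ellipsoid $\{-1,1\}\subset\R$. Thus Lemma~\ref{lem:noorbit} fails, while
the other lemmas and Proposition~\ref{prop:equality} remain valid.

\end{document}
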